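\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Constant heat flux in unbounded domains:\\ rigidity from one or infinitely many instants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A domain of $\R^N$, initially at temperature $1$, is cooled through its boundary. We study the unbounded domains whose heat flux is constant along the boundary at certain instants. We first show that one instant forces a smooth exterior domain to be the complement of a ball. This proves a conjecture of Cavallina and Pinamonti in a stronger form. One instant also suffices to classify the domains which are convex or have a convex complement. We then consider infinitely many instants, arbitrarily sparse, and uniformly smooth domains of any topology. In the plane, the only unbounded solutions are half-planes, strips and exteriors of discs, which answers in dimension two a question of the same authors. In higher dimensions, we obtain the corresponding classification when the domain has finite inradius or its complement has infinite inradius. The remaining case is stated as a conjecture.
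\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General setting}

Let $\Om\subsetneq\R^N$, with $N\ge2$, be a non-empty connected open set of class $C^\infty$. We consider the unique bounded solution $u$ of
\begin{equation}\label{heat}
\begin{cases}
\partial_tu=\Delta u & \text{in }(0,+\infty)\times\Om,\\
u=0 & \text{on }(0,+\infty)\times\partial\Om,\\
u=1 & \text{on }\{0\}\times\Om.
\end{cases}
\end{equation}
Let $\nu$ be the unit normal pointing into $\Om$. The {\em heat flux} at a point $y\in\partial\Om$ is the positive number $\partial_\nu u(t,y)$. We set
$$\T:=\big\{t>0:\ \partial_\nu u(t,\cdot)\text{ is constant on }\partial\Om\big\},$$
and we call $b(t)$ the value of the flux at a time $t\in\T$. The boundary may be disconnected, and the constant is then the same on all its components.

We say that $\Om$ is a {\em model domain} if, up to a rigid motion and a dilation, it is a half-space or one of the sets
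$$\{x_1^2+\dots+x_k^2<1\}\ \ (1\le k\le N),\qquad\{x_1^2+\dots+x_k^2>1\}\ \ (2\le k\le N).$$
The isometries of a model domain act transitively on its boundary, so that $\T=(0,+\infty)$.

\subsection{Main questions and outline}

How large must $\T$ be for $\Om$ to be a model domain? Cavallina and Pinamonti~\cite{CP} imposed the constant flux condition along an infinite sequence of times, and proved that the bounded solutions are balls. They asked which unbounded domains satisfy their condition~\cite[Section~7, Problem~1]{CP}. They also conjectured that the only exterior domains which do are the complements of closed balls~\cite[Conjecture~7.1]{CP}.\footnote{In~\cite{CP} the unbounded problem is written with a condition at spatial infinity. Since the initial datum does not decay, we select the solution by boundedness.}

We prove this conjecture, and we answer the general question for uniformly smooth planar domains and for large classes of domains in every dimension. Section~\ref{sec2} contains the hypotheses and a review of earlier work. The new results are stated in Section~\ref{sec3}. They are proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6}, which deal respectively with one instant, small times and large times.

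\subsection{Notations}

We write $K:=\R^N\setminus\Om$, $d(x):=\dist(x,K)$, and $\sigma$ for the surface measure of~$\partial\Om$. The open ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r:=B_r(0)$. The {\em inradius} $r(E)\in[0,+\infty]$ of a set $E$ is the supremum of the radii of the balls contained in $E$. An {\em exterior domain} is a domain for which $K$ is compact, connected or not. The solution of~\eqref{heat} in another domain $D$ is denoted by $u_D$. For the half-space $\{x_N>0\}$ it equals $\erf(x_N/2\sqrt t)$, and its flux is $(\pi t)^{-1/2}$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Hypotheses and known results}\label{sec2}

\subsection{Regularity and basic properties}

The following assumption is made only where it is mentioned. It is automatic when $\partial\Om$ is compact.

\begin{hypothesis}\label{hyp}
There are $r_0,M_0>0$ such that, for every $y\in\partial\Om$, the set $\Om$ coincides in $B_{r_0}(y)$, up to a rotation, with the epigraph of a function whose $C^3$ norm is at most $M_0$.
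\end{hypothesis}

Under this hypothesis, the boundary Schauder estimates are uniform, every boundary point is touched by a ball of fixed radius contained in $K$, and $c\le\sigma(B_1(y))\le C$ for $y\in\partial\Om$.

In any domain, $u$ is smooth in $(0,+\infty)\times\overline\Om$, and it satisfies $0<u<1$ and $\partial_tu\le0$ in $(0,+\infty)\times\Om$. We shall use the comparison principle for bounded functions, in which nothing has to be checked at the corner $\{0\}\times\partial\Om$. The Dirichlet heat kernel $p_z$ of $\Om$ is holomorphic in $\{\re z>0\}$ and satisfies
\begin{equation}\label{gauss}
|p_z(x,y)|\le C(\re z)^{-N/2}\exp\big(-c|x-y|^2\re(1/z)\big),
\end{equation}
see~\cite[Theorem~3.4.8]{D1}. By Cauchy's formula,
\begin{equation}\label{dt}
|\partial_tu|\le\frac Ct\quad\text{and}\quad|\partial_t^2u|\le\frac C{t^2}\quad\text{in }(0,+\infty)\times\Om.
\end{equation}
Local elliptic estimates also show that $t\mapsto\partial_\nu u(t,y)$ is real analytic in $(0,+\infty)$ for each $y\in\partial\Om$.

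\subsection{Known results for bounded domains}

The constant flux condition is a parabolic counterpart of Serrin's problem~\cite{Se}. Alessandrini and Garofalo~\cite{AG} carried the method of moving planes over to overdetermined parabolic problems in bounded domains. Savo~\cite{Sa1,Sa2} studied the compact Riemannian manifolds for which $\T=(0,+\infty)$, and related this property to isoparametric hypersurfaces. The proofs in~\cite{CP} use short-time asymptotics when the instants tend to $0$, and the eigenfunction expansion of $u$ otherwise.

\subsection{Known results for stationary problems in unbounded domains}\label{sec23}

Reichel~\cite{R} and Sirakov~\cite{Si} extended Serrin's theorem to exterior domains. When the boundary is not compact, the stationary problems are not rigid. If one lets $t\to+\infty$ in $\T$, one is formally led to
\begin{equation}\label{stat}
\Delta\vp+\mu\vp=0\ \text{ and }\ \vp>0\ \text{ in }\Om,\qquad\vp=0\ \text{ and }\ \partial_\nu\vp=1\ \text{ on }\partial\Om,
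\end{equation}
for some $\mu\ge0$. For $\mu>0$, this problem can be solved in periodic perturbations of strips and cylinders~\cite{SS}. For $\mu=0$ and $N=2$, it can be solved in the hairpin domain of~\cite{HHP} and outside certain periodic rows of ovals~\cite{BSS}. Classification results under topological assumptions are given in~\cite{KLT,T}.

Thus the leading term of $u$ at large time does not determine $\Om$. Moreover, the spectrum is in general not discrete, so there is no eigenfunction expansion from which to read the next terms.

\section{The unbounded case: new rigidity results and a related conjecture}\label{sec3}

Our first result requires only one instant.

\begin{theorem}\label{th1}
Assume that $\partial\Om$ is compact, or that $\Om$ is convex, or that $K$ is convex. If $\T\neq\emptyset$, then $\Om$ is a model domain. In particular, an exterior domain with $\T\neq\emptyset$ is the complement of a closed ball.
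\end{theorem}

The last assertion contains~\cite[Conjecture~7.1]{CP} for smooth domains. Bounded domains are included because the proof is the same; for them the argument is essentially that of~\cite{AG,Se}.

The second result makes no assumption on the topology of $\Om$, on its shape at infinity, or on the spacing of the instants.

\begin{theorem}\label{th2}
Assume that Hypothesis~$\ref{hyp}$ holds and that $\T$ is infinite. Then $\Om$ is a model domain in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $r(\Om)<+\infty$;
\item[{\rm(ii)}] $r(K)=+\infty$;
\item[{\rm(iii)}] $N=2$.
\end{itemize}
\end{theorem}

Case~(iii) solves~\cite[Problem~1]{CP} for uniformly smooth planar domains: the unbounded solutions are exactly the half-planes, the strips and the exteriors of discs. Case~(ii) covers the domains contained in a half-space, as well as the epigraphs. Hypothesis~\ref{hyp} is not used when both inradii are infinite, so every smooth epigraph with $\T$ infinite is a half-space. It also follows that $\T$ is finite for all the non-model domains mentioned in Section~\ref{sec23}.

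The main difficulty in Theorem~\ref{th2} is the case where the instants tend to $+\infty$. Otherwise, the short-time approach of~\cite{CP,Sa2} can be localized. With an additional argument for disconnected boundaries, it gives the following statement, which is also a step in the proof of case~(i).

\begin{proposition}\label{pro}
If $\T$ has an accumulation point in $[0,+\infty)$, then $\Om$ is a model domain.
\end{proposition}

Under Hypothesis~\ref{hyp}, these results leave one situation open. In it, $N\ge3$, $\T$ is a sequence tending to $+\infty$, $r(\Om)=+\infty$, and $K$ is unbounded, non-convex and of finite inradius. Our treatment of this situation in the plane uses complex analysis. We expect the same answer in every dimension.

\begin{conjecture}
For every $N\ge3$, if Hypothesis~$\ref{hyp}$ holds and $\T$ is infinite, then $\Om$ is a model domain.
\end{conjecture}

\section{One instant: proof of Theorem~\ref{th1}}\label{sec4}

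\subsection{Three auxiliary lemmas}

The first lemma is also used in Section~\ref{sec6}.

\begin{lemma}\label{lem:balls}
Let $t\in\T$. If $r(\Om)=+\infty$, then $b(t)\ge(\pi t)^{-1/2}$. If $r(K)=+\infty$, then $b(t)\le(\pi t)^{-1/2}$.
\end{lemma}

\begin{proof}
If $r(\Om)=+\infty$, there are arbitrarily large balls $B\subset\Om$ touching $\partial\Om$. Since $u\ge u_B$ in $B$, the number $b(t)$ is at least the flux of $u_B$. As the radius tends to $+\infty$, this flux tends to that of a half-space, by parabolic estimates and uniqueness. The second assertion follows in the same way from $u\le u_{\R^N\setminus\overline B}$, for large balls $B\subset K$ touching $\partial\Om$.
\end{proof}

Next, an inequality between the initial datum and its mirror image persists for all times, so that Hopf's lemma can be applied at any single instant. This device is used for reaction-diffusion equations in~\cite{J} and in~\cite[Section~5.3]{HR}. We combine it with Serrin's analysis of corners~\cite{Se}.

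\begin{lemma}\label{lem:refl}
Assume that $\T\ne\emptyset$. Let $H$ be an open half-space and let $\mathcal R$ be the reflection across $\partial H$. Assume that $\mathcal R(\Om\cap H)\subset\Om$ and that there is $y\in\partial\Om$ such that
\begin{itemize}
\item[{\rm(a)}] either $y\in H$ and $\mathcal Ry\in\partial\Om$,
\item[{\rm(b)}] or $y\in\partial H$ and $\nu(y)$ is parallel to $\partial H$.
\end{itemize}
Then $\mathcal R\Om=\Om$.
\end{lemma}

\begin{proof}
Take $t_0\in\T$ and coordinates in which $H=\{x_1>0\}$. By comparison, the caloric function
$$w(t,x):=u(t,\mathcal Rx)-u(t,x)$$
is nonnegative in $(0,+\infty)\times(\Om\cap H)$. Let $B=B_\rho(a)\subset\Om$, with $a=y+\rho\nu(y)$, be a small ball touching $\partial\Om$ at $y$. In case~(a) we take $B\subset H$, and in case~(b) the set $B\cap H$ is a half-ball. Let $\Sigma$ be the component of $\Om\cap H$ containing $B\cap H$.

We claim that $w(t_0,\cdot)\equiv0$ in $\Sigma$. Suppose not. By continuity and the strong maximum principle, $w>0$ in $(t_1,+\infty)\times\Sigma$ for some $t_1\in(0,t_0)$.

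In case~(a), the hypersurfaces $\partial\Om$ and $\mathcal R(\partial\Om)$ are tangent at $y$, with the same inner normal. Hence $\partial_\nu w(t_0,y)=b(t_0)-b(t_0)=0$, which contradicts Hopf's lemma.

In case~(b), fix $t_2\in(t_1,t_0)$. Hopf's lemma on $\partial H$ gives $w(t_2,x)\ge cx_1$ in $B_{\rho/2}(a)\cap H$. Let $Y(t,r)$ be a radial solution of the heat equation in the ball of radius $\rho$ of $\R^{N+2}$, vanishing on the boundary, whose initial datum is non-trivial, ranges in $[0,c]$ and is supported in $\{r<\rho/2\}$. The function $x_1Y(t-t_2,|x-a|)$ is caloric in $B$, so it lies below $w$ in $B\cap H$ for $t\ge t_2$. Since $\partial_rY(t_0-t_2,\rho)<0$, we get
$$w\big(t_0,y+s\nu(y)+s\mathrm e_1\big)\ge c's^2\quad\text{for small }s>0,$$
with $c'>0$. By Taylor's formula, the left-hand side equals
$$-2s\,\partial_1u(t_0,y)-2s^2D^2u(t_0,y)(\mathrm e_1,\nu(y))+O(s^3).$$
The vector $\mathrm e_1$ is tangent to $\partial\Om$ at $y$, and both $u(t_0,\cdot)$ and $|\nabla u(t_0,\cdot)|^2$ are constant on $\partial\Om$. So the first two terms vanish, a contradiction. The claim is proved.

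Set $S:=\overline\Sigma\cap\Om$. The set $S\cup\mathcal RS$ is an open subset of $\Om$. It is also closed in~$\Om$. Indeed, if $x\in\Om$ is a limit of points of $\mathcal RS$, then $\mathcal Rx\in\overline\Sigma$ and $u(t_0,\mathcal Rx)=u(t_0,x)>0$, whence $\mathcal Rx\in S$. As $\Om$ is connected, $\Om=S\cup\mathcal RS$.
\end{proof}

The third lemma is Alexandrov's choice of the hyperplane.

\begin{lemma}\label{lem:plane}
Assume that $\T\neq\emptyset$. Let $D$ be one of the sets $\overline\Om$ and $K$, and let $e$ be a unit vector such that $D\cap\{x\cdot e\ge s\}$ is compact for every $s\in\R$. Let $\mathcal R_s$ be the reflection across $\{x\cdot e=s\}$. Then there is $\lambda\in[-\infty,+\infty)$ such that
\begin{equation}\label{caps}
\mathcal R_s\big(D\cap\{x\cdot e>s\}\big)\subset D\quad\text{for all real }s\ge\lambda,
\end{equation}
and such that $\mathcal R_\lambda D=D$ if $\lambda$ is finite.
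\end{lemma}

\begin{proof}
Let $\lambda$ be the infimum of the numbers for which~\eqref{caps} holds. As $D$ is closed,~\eqref{caps} holds for $\lambda$. Assume that $\lambda$ is finite. Then there are $s_j\to\lambda$ and $x_j\in D$ with $x_j\cdot e>s_j$ and $\mathcal R_{s_j}x_j\notin D$. We may assume that $x_j\to x\in D$.

If $x\cdot e>\lambda$, then $\mathcal R_\lambda x\in\partial D$, and $x\in\partial D$ as well by~\eqref{caps}. If $x\cdot e=\lambda$, the segments from $\mathcal R_{s_j}x_j$ to $x_j$ enter $D$ and shrink to $x$. So $x\in\partial D$, and the outer normal of $D$ at $x$ has a nonpositive component along $e$. This component cannot be negative, by~\eqref{caps}. In both cases Lemma~\ref{lem:refl} applies, with $H=\{x\cdot e>\lambda\}$ if $D=\overline\Om$ and $H=\{x\cdot e<\lambda\}$ if $D=K$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

\noindent{\it Step 1: compact boundaries.} One of the sets $\overline\Om$ and $K$ is compact; call it $D$. For every $e$, the number $\lambda$ of Lemma~\ref{lem:plane} is finite, and the hyperplane of symmetry contains the barycenter of $D$. Hence $D$ is rotationally invariant about this point. By~\eqref{caps}, it is also star-shaped with respect to it. So $D$ is a closed ball.

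\medskip
\noindent{\it Step 2: the convex cases.} Let $D\in\{\overline\Om,K\}$ be convex. After a rotation, $D=D'\times\R^{N-k}$, where $D'\subset\R^k$ contains no line. The function $u$ depends only on $t$ and the first $k$ variables. If $k=1$, then $\Om$ is a half-space or a slab. Otherwise we may assume that $k=N$, and by Step~1 it remains to consider an unbounded $D$.

Since $D$ contains no line, Lemma~\ref{lem:plane} applies to a non-empty open set of directions $e$. For each of them $\lambda=-\infty$, because a symmetry would make $D$ bounded. Then~\eqref{caps} gives $D-se\subset D$ for all $s>0$. So $D$ contains an open cone and $r(D)=+\infty$.

Take $y\in\partial\Om$ and $H:=\{(x-y)\cdot\nu(y)>0\}$. If $D=\overline\Om$, then $\Om\subset H$ and $u\le u_H$. If $D=K$, then $H\subset\Om$ and $u\ge u_H$. In each case Lemma~\ref{lem:balls} gives the opposite inequality between the fluxes at $y$, at any time of $\T$. By Hopf's lemma, the two solutions coincide up to that time, and $\Om=H$.\hfill$\Box$

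\section{Small times: proof of Proposition~\ref{pro}}\label{sec5}

If $\T$ accumulates at a positive time, then $\T=(0,+\infty)$ by analyticity. So we may assume that $\T$ accumulates at $0$.

\medskip
\noindent{\it Step 1: expansion of the flux.} Near $\partial\Om$ we use normal coordinates, in which
$$\Delta=\partial_d^2+\eta\,\partial_d+\Delta_d,\qquad\eta:=\Delta d=\sum_{i=1}^{N-1}\frac{\kappa_i}{1+\kappa_id}.$$
Here the $\kappa_i$ are the principal curvatures of $\partial\Om$, and $\Delta_d$ is the Laplace--Beltrami operator of the parallel hypersurface. Define smooth functions $a_j$ by $a_{-1}=0$ and
\begin{equation}\label{transport}
2\partial_da_j+\eta a_j=\Delta a_{j-1}\quad(j\ge0),
\end{equation}
with the boundary values $a_0=1$, and $a_j=0$ for $j\ge1$. Set
$$E_{-1}(t,s):=(\pi t)^{-1/2}e^{-s^2/4t},\qquad E_j(t,s):=\int_s^{+\infty}E_{j-1}(t,s')\,ds'.$$
These functions solve the one-dimensional heat equation, and $0\le E_j(t,s)\le E_j(t,0)=\gamma_jt^{j/2}$ for $s\ge0$, with $\gamma_j>0$. By~\eqref{transport}, the function $v:=\sum_{j=0}^Ma_jE_j(t,d)$ satisfies $(\partial_t-\Delta)v=-E_M\Delta a_M$.

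Near any $y\in\partial\Om$, the difference $1-u-v$ is thus bounded, vanishes at $t=0$ and on $\partial\Om$, and solves the heat equation with a source $O(t^{M/2})$. By the maximum principle it is $O(t^{M/2+1})$ in a smaller neighborhood. The boundary gradient estimate at scale $\sqrt t$ then gives
$$\partial_\nu u(t,y)=(\pi t)^{-1/2}-\sum_{j=0}^M\gamma_j\,\partial_da_j(y)\,t^{j/2}+O\big(t^{(M+1)/2}\big)\quad\text{as }t\to0.$$
Comparing two boundary points along $\T$, we see that each $\partial_da_j$ is constant on~$\partial\Om$.

\medskip
\noindent{\it Step 2: the principal curvatures are constant.} We show by induction on $k\ge0$ that the functions $\partial_d^i\eta$ with $i<k$, and $\partial_d^ia_j$ with $i+j\le k$, are constant on $\partial\Om$. This is true for $k=0$. Assume it for $k$, let $i\ge1$ and $i+j=k+1$, and apply $\partial_d^{i-1}$ to~\eqref{transport}. On $\partial\Om$, the terms coming from $\Delta_d$ are tangential derivatives of constants. So, up to additive constants on $\partial\Om$,
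$$2\partial_d^{k+1}a_0=-\partial_d^k\eta\qquad\text{and}\qquad2\partial_d^ia_j=\partial_d^{i+1}a_{j-1}\quad(j\ge1).$$
Since $\partial_da_k$ is constant, all these quantities are constant, which completes the induction.

On $\partial\Om$ one has $\partial_d^k\eta=(-1)^kk!\sum_i\kappa_i^{k+1}$. So the principal curvatures are constant, and the same on all components. By the theorem of Levi-Civita and Segre (see~\cite[Chapter~3]{CR}), a connected hypersurface of $\R^N$ with constant principal curvatures is an open part of a hyperplane, a sphere or a spherical cylinder. The components of $\partial\Om$ are closed, so they are whole hypersurfaces of this kind. The connected set $\Om$ lies on one side of each of them.

\medskip
\noindent{\it Step 3: counting the components.} Suppose first that the components are spheres or cylinders and that $\Om$ lies inside them. Then each component is contained in the convex hull of any other one. So there is only one, and $\Om$ is a model domain.

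Otherwise, a given component bounds a closed convex set $D\subset K$, which is a half-space, a ball or a solid cylinder. If $K':=K\setminus D$ is empty, we are done. If not, $K'$ is the closure of its interior, and we set $\ell(y):=\dist(y,K')>0$ for $y\in\partial D$.

Assume that $\ell$ is constant. Then a point of $K'$ nearest to $y$ has $y$ as its projection on $D$, so it is $y+\ell\nu(y)$. It follows that $\Om=\{0<\dist(\cdot,D)<\ell\}$. The two boundary components have the same curvatures with respect to $\nu$ only if they are flat, so $\Om$ is a slab.

Assume finally that $\ell$ is not constant. Then there are $y_2\in\partial D$, an interior point $p$ of $K'$, and numbers $\ell_1,\ell_2$ with $\dist(p,D)<\ell_1<\ell_2<\ell(y_2)$. Let $y_1$ be the projection of $p$ on $D$, and put $w:=u_{\R^N\setminus D}-u$. For $t\in\T$, the function $\partial_\nu w(t,\cdot)$ is constant on $\partial D$.

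On the one hand, $w(t,x)$ lies between $0$ and the probability that the Brownian motion generated by $\Delta$ and started at $x$ reaches $K'$ before time $t$. The Gaussian exit estimate and the boundary gradient estimate give
$$\partial_\nu w(t,y_2)\le Ce^{-\ell_2^2/4t}\quad\text{for small }t.$$
On the other hand, the half-space $H:=\{(x-y_1)\cdot\nu(y_1)>0\}$ is disjoint from $D$. Take a small ball $B\subset K'\cap H\cap B_{\ell_1}(y_1)$ centered at $p$. Dirichlet heat kernels increase with the domain, so $w(t,x)\ge\int_Bp^H_t(x,x')\,dx'$ in $\Om\cap H$, where $p_t^H$ is the kernel of $H$. Its explicit form gives
$$\partial_\nu w(t,y_1)\ge ce^{-\ell_1^2/4t}\quad\text{for small }t.$$
Letting $t\to0$ in $\T$, we reach a contradiction.\hfill$\Box$

\section{Large times: proof of Theorem~\ref{th2}}\label{sec6}

By Proposition~\ref{pro}, we may assume that $\T$ contains a sequence $t_n\to+\infty$. We write $b_n:=b(t_n)$.

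\subsection{Domains of finite inradius: proof of case (i)}

We shall show that every spectral component of the initial datum has constant flux, by moving upwards through the spectrum. The main point is that a function with narrow spectrum is controlled by its flux.

\medskip
\noindent{\it Step 1: functional calculus in $L^\infty$.} This step is standard; compare~\cite{D2}. Let $A$ be the Dirichlet realization of $-\Delta$ in $L^2(\Om)$. If $e^{2\lambda}F(\lambda)$ is a Schwartz function, written as $\int_\R f(s)e^{-is\lambda}ds$, then
$$F(A)=e^{-A}\int_\R f(s)\,e^{-(1+is)A}\,ds.$$
By~\eqref{gauss}, the kernel of $F(A)$ is $O((1+|x-y|)^{-M})$ for every $M$. So $F(A)$ acts on $L^\infty(\Om)$, where the rules of the functional calculus remain valid. Also by~\eqref{gauss}, the norm of $e^{-(1+is)A}$ in $L^\infty$ is at most $C(1+|s|)^N$. Together with parabolic estimates for $e^{-A}$, this gives
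\begin{equation}\label{calc}
\|F(A)g\|_{C^2(\overline\Om)}\le C\,\|e^{2\lambda}F\|_{H^{N+1}(\R)}\,\|g\|_\infty,\qquad F(A)g=0\ \text{ on }\partial\Om.
\end{equation}
Fix a smooth function $\theta$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,+\infty)$. For $t\ge3$, one has $u(t,\cdot)=F(A)1$ with $F=\theta e^{-t\lambda}$.

Let $\mu\ge0$ be the supremum of the numbers $m$ such that $\partial_\nu F(A)1$ is constant on $\partial\Om$ for every $F\in C_c^\infty((-\infty,m))$. If $\mu=+\infty$, then truncating $\theta e^{-t\lambda}$ and using~\eqref{calc} gives $[3,+\infty)\subset\T$, and Proposition~\ref{pro} concludes the proof. We therefore assume that $\mu<+\infty$ and seek a contradiction.

Set $I_\delta:=[\mu-\delta,\mu+\delta]$. If $\chi\in C_c^\infty(\R)$ equals $1$ on $I_\delta$, then
\begin{equation}\label{osc}
\osc_{\partial\Om}\,\partial_\nu\big[\chi(A)u(t_n,\cdot)\big]=O\big(t_n^{N+1}e^{-(\mu+\delta)t_n}\big).
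\end{equation}
Indeed, $u(t_n,\cdot)$ has constant flux, and $(1-\chi)\theta e^{-t_n\lambda}$ is the sum of two functions. One has compact support in $(-\infty,\mu)$ and contributes a constant flux. The other is supported in $[\mu+\delta,+\infty)$ and is estimated by~\eqref{calc}.

\medskip
\noindent{\it Step 2: a local inequality.} Since $r(\Om)<+\infty$, there are $R>2$ and $r_1>0$ such that every ball of radius $R-1$ contains a ball of radius $r_1$ included in $K$. Let $g\in C^2(\overline\Om)$ vanish on $\partial\Om$, and extend it by $0$. We claim that, for every $\kappa>0$, there is $C_\kappa$ independent of $g$ and of $x\in\R^N$ such that
\begin{equation}\label{local}
\int_{B_1(x)}g^2\le\kappa\int_{B_R(x)}g^2+C_\kappa\Big(\int_{\Om\cap B_R(x)}(\Delta g+\mu g)^2+\|\partial_\nu g\|_\infty^2\Big).
\end{equation}
Otherwise, after translations, we find functions $g_j$ in translates $\Om_j$ of $\Om$, bounded in $L^2(B_R)$, with $\|g_j\|_{L^2(B_1)}=1$, and for which the last bracket tends to $0$. By Caccioppoli's inequality, a subsequence converges in $L^2_{loc}(B_R)$ to some $g_\infty\not\equiv0$. In the sense of distributions, $(\Delta+\mu)g_j$ is the sum of its classical value in $\Om_j$ and of $\partial_\nu g_j$ times the surface measure of $\partial\Om_j$. Both terms tend to $0$ in $B_R$. So $(\Delta+\mu)g_\infty=0$, and $g_\infty$ is analytic in $B_R$. But it vanishes on a ball of radius $r_1$, a contradiction.

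\medskip
\noindent{\it Step 3: functions with narrow spectrum.} Let $X_\delta$ be the closed subspace of those $g\in L^\infty(\Om)$ such that $F(A)g=g$ for every $F\in C_c^\infty(\R)$ equal to $1$ near $I_\delta$. These spaces are nondecreasing in $\delta$. We claim that, for some $\delta_0>0$,
\begin{equation}\label{obs}
\|g\|_\infty\le C\,\|\partial_\nu g\|_\infty\quad\text{for all }g\in X_{\delta_0}.
\end{equation}
For $x_0\in\Om$ and $\e\in(0,1]$, let $\omega(x):=(1+\e|x-x_0|)^{-N}$. Then
\begin{equation}\label{weight}
\Big|\frac{\omega(x)}{\omega(y)}-1\Big|\le C\e\,(1+|x-y|)^N.
\end{equation}
Multiply~\eqref{local} by $\omega(x)^2$, integrate in $x$ and choose $\kappa$ small. For $g$ in any of the spaces $X_\delta$, we obtain
\begin{equation}\label{weighted}
\|\omega g\|_{L^2(\Om)}\le C_0\Big(\|\omega(A-\mu)g\|_{L^2(\Om)}+\|\omega\|_{L^2(\R^N)}\|\partial_\nu g\|_\infty\Big),
\end{equation}
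where $C_0$ does not depend on $\delta$, $\e$ or $x_0$.

Put $\delta_0:=1/(6C_0)$. Take a smooth $F:\R\to[0,1]$ supported in $I_{2\delta_0}$ and equal to $1$ near $I_{\delta_0}$, and let $F_1:=(\lambda-\mu)F$. The norm of $F_1(A)$ in $L^2$ is at most $2\delta_0$. By~\eqref{weight}, the decay of the kernel and Schur's test, the norm of $\omega F_1(A)\omega^{-1}-F_1(A)$ in $L^2$ is $O(\e)$. Fix $\e$, independently of $x_0$, so that this norm is at most $\delta_0$.

If $g\in X_{\delta_0}$, then $(A-\mu)g=F_1(A)g$. So the first term on the right of~\eqref{weighted} can be absorbed, and $\|\omega g\|_{L^2}\le C\|\partial_\nu g\|_\infty$. The decay of the kernel of $F(A)$ also gives $|g(x_0)|=|F(A)g(x_0)|\le C\|\omega g\|_{L^2}$. This proves~\eqref{obs}.

\medskip
\noindent{\it Step 4: conclusion.} Let $Y_\delta\subset X_\delta$ be the subspace of functions with constant flux. By~\eqref{obs}, $\dim Y_\delta\le1$ for $\delta\le\delta_0$. We can thus fix $\delta\le\delta_0$ such that $Y_{\delta'}=Y_\delta=:Y$ for all $\delta'\in(0,\delta]$. With $m:=N+2$, one has
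\begin{equation}\label{kill}
(A-\mu)^mY=\{0\}.
\end{equation}
Indeed, let $\zeta\in C_c^\infty(\R)$ equal $1$ near $[-1,1]$. On $Y$, the operator $(A-\mu)^m$ coincides with $(A-\mu)^m\zeta((A-\mu)/\delta')$, whose norm tends to $0$ with $\delta'$ by~\eqref{calc}.

By~\eqref{calc} and~\eqref{obs}, $\partial_\nu$ is an isomorphism of $X_\delta$ onto a closed subspace of $L^\infty(\partial\Om)$. The sum of this subspace and of the constants is closed too. The open mapping theorem then gives
$$\dist_{L^\infty}(g,Y)\le C\osc_{\partial\Om}\partial_\nu g\quad\text{for all }g\in X_\delta.$$
Take a smooth $\chi$ supported in $I_\delta$ and equal to $1$ on $I_{\delta/2}$. By~\eqref{osc},
$$\dist_{L^\infty}\big(\chi(A)u(t_n,\cdot),Y\big)=O\big(t_n^{N+1}e^{-(\mu+\delta/2)t_n}\big).$$
Take now a smooth $\chi_1$ supported in $I_{\delta/4}$ and equal to $1$ on $I_{\delta/8}$, and set $g_j:=(A-\mu)^j\chi_1(A)1$. The operator $(A-\mu)^m\chi_1(A)e^{t_nA}$ has norm $O(t_n^{N+1}e^{(\mu+\delta/4)t_n})$. It vanishes on $Y$ by~\eqref{kill}, and it maps $\chi(A)u(t_n,\cdot)$ to $g_m$. Letting $n\to+\infty$, we get $g_m=0$. By Taylor's formula, for every smooth $F$,
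\begin{equation}\label{taylor}
(F\chi_1)(A)1=\sum_{j<m}\frac{F^{(j)}(\mu)}{j!}\,g_j.
\end{equation}
Apply this to $F=e^{-t_n\lambda}$ and use~\eqref{osc} with $\chi_1$. For any $y,y'\in\partial\Om$, the polynomial
$$\sum_{j<m}\frac{(-t)^j}{j!}\big(\partial_\nu g_j(y)-\partial_\nu g_j(y')\big)$$
tends to $0$ along $t_n$, so it is zero. Each $g_j$ therefore has constant flux, and so has the function~\eqref{taylor}.

Finally, any $F\in C_c^\infty((-\infty,\mu+\delta/8))$ is the sum of $F\chi_1$ and of a function with compact support in $(-\infty,\mu)$. So $F(A)1$ has constant flux, which contradicts the definition of $\mu$.\hfill$\Box$

\subsection{Domains of infinite inradius: proof of case (ii)}

From now on we may assume that $r(\Om)=+\infty$. We first construct a solution of~\eqref{stat} with $\mu=0$. The gradient bound below is well known for the one-phase free boundary problem, and we include its short proof.

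\begin{lemma}\label{lem:phi}
There is a function $\vp\in C^\infty(\overline\Om)$, positive and harmonic in $\Om$, such that $\vp=0$ and $\partial_\nu\vp=1$ on $\partial\Om$, and $|\nabla\vp|\le1$. Moreover, $|\nabla\vp|<1$ in $\Om$ unless $\Om$ is a half-space.
\end{lemma}

\begin{proof}
The functions $\vp_n:=u(t_n,\cdot)/b_n$ have flux $1$. By~\eqref{dt} and Lemma~\ref{lem:balls}, they satisfy $0\le-\Delta\vp_n\le Ct_n^{-1/2}$. For $x\in\Om$, let $v$ be the harmonic function in $B_{d(x)}(x)$ with boundary values $\vp_n$. Then $0\le v\le\vp_n\le v+Ct_n^{-1/2}d(x)^2$. Harnack's inequality along a radius ending on $\partial\Om$ gives $1\ge2^{1-N}v(x)/d(x)$. Thus
$$0\le\vp_n\le2^{N-1}d+Ct_n^{-1/2}d^2\quad\text{in }\Om.$$
A subsequence converges in $C^1_{loc}(\overline\Om)$ to a harmonic function $\vp$ with the required boundary values and $0<\vp\le2^{N-1}d$. In particular $L:=\sup|\nabla\vp|$ is finite.

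Take $x_j\in\Om$ with $|\nabla\vp(x_j)|\to L$, and set $v_j(x):=\vp(x_j+d(x_j)x)/d(x_j)$ in $\overline{B_1}$. Each $v_j$ vanishes at some point of $\partial B_1$, where its inner normal derivative is $1$. A subsequence converges uniformly to a harmonic function whose gradient attains its maximal length $L$ at the origin. This limit is affine and nonnegative, so it is at least $L(1-|x|)$. Comparing $v_j$ with a radial harmonic function in $B_1\setminus B_{1-s}$ and letting $j\to+\infty$, we get $1\ge L(1-s)^{N-1}$ for every $s\in(0,1)$. Hence $L\le1$.

If $|\nabla\vp|=1$ somewhere in $\Om$, then $\vp$ is affine by the strong maximum principle. Since it vanishes on $\partial\Om$, the domain is a half-space.
\end{proof}

\begin{proof}[Proof of case {\rm(ii)}]
Suppose that $\Om$ is not a half-space. The function $\erf(s/2\sqrt t)$ solves the one-dimensional heat equation and has a negative second derivative in $s>0$. By Lemma~\ref{lem:phi}, $\erf(\vp/2\sqrt t)$ is a strict subsolution of the heat equation in~$\Om$, with the same initial and boundary values as $u$. The comparison principle and Hopf's lemma give $b_n>(\pi t_n)^{-1/2}$. This contradicts Lemma~\ref{lem:balls}, since $r(K)=+\infty$.
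\end{proof}

\subsection{Planar domains: proof of case (iii)}

It remains to consider $N=2$, $r(\Om)=+\infty$ and $r(K)<+\infty$. The rows of ovals of~\cite{BSS} show that Lemma~\ref{lem:phi} is not enough here. We shall extract a second condition from the differences $b_n\vp-u(t_n,\cdot)$.

We identify $\R^2$ with $\mathbb C$, place the origin in the interior of $K$, and extend $\vp$ by~$0$. Then $\vp$ is $1$-Lipschitz and $\Delta\vp=\sigma$ in $\R^2$.

\medskip
\noindent{\it Step 1: a representation formula.} The function $G:=4(\partial_z\vp)^2$ is holomorphic in $\Om$ and vanishes in the interior of $K$. Its trace from $\Om$ is $\overline\nu^2$, and $|G|=|\nabla\vp|^2<1$ in $\Om$. As $\partial_{\bar z}\one_\Om=\nu\sigma/2$, we have in the sense of distributions
\begin{equation}\label{dbar}
\partial_{\bar z}G=\overline\nu\sigma/2=\partial_z\one_\Om.
\end{equation}
Let $m(r):=\sigma(B_r)$. Testing the equation $\Delta\vp=\sigma$ gives
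\begin{equation}\label{mass}
m(r)\le\frac Cr\int_{B_{2r}}|\nabla\vp|\le Cr.
\end{equation}
Every point of $K$ is at bounded distance from $\partial\Om$. So Hypothesis~\ref{hyp} shows that the area of $K\cap B_r$ is at most $Cm(2r)$ for large $r$. Put
$$M(R):=R\,\sup_{r\ge R}\frac{m(r)}r\le CR.$$
Summing over dyadic annuli, we get for large $R$
\begin{equation}\label{area}
|K\cap B_{2R}|+R^2\int_{K\setminus B_{2R}}|x|^{-2}\,dx\le CM(R).
\end{equation}

Let $\mathcal B$ be the Beurling transform, with kernel $-1/(\pi z^2)$. It is an isometry of $L^2$, it is of weak type $(1,1)$, and $\partial_{\bar z}\mathcal B=\partial_z$; see~\cite[Chapter~4]{AIM}. By~\eqref{area}, $\mathcal B\one_K$ is well defined. Split $K$ into its parts inside and outside $B_{2R}$. The $L^2$ bound and Kolmogorov's inequality then give
\begin{equation}\label{beurling}
\frac1{R^2}\int_{B_R}|\mathcal B\one_K|^2\le\frac CR,\qquad\frac1R\int_{B_R}|\mathcal B\one_K|^{1/2}\le CM(R)^{1/2}.
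\end{equation}
By~\eqref{dbar}, the function $G+\mathcal B\one_K$ is entire. Its quadratic means over large balls are bounded, so it is a constant $a\in\mathbb C$.

\medskip
\noindent{\it Step 2: the case $a=0$.} Here $|\nabla\vp|=|\mathcal B\one_K|^{1/2}$. The ratio $M(r)/r$ is nonincreasing, so~\eqref{mass} and~\eqref{beurling} give $m(r)\le CM(r)^{1/2}$ for large $r$. For large $R$ and all $r\ge R$, it follows that
$$\frac Rr\,m(r)\le C\,\frac Rr\Big(\frac rRM(R)\Big)^{1/2}\le CM(R)^{1/2}.$$
Taking the supremum in $r$, we see that $M$ is bounded. So $\partial\Om$ has finite length, and it is compact by Hypothesis~\ref{hyp}. Theorem~\ref{th1} then shows that $\Om$ is the exterior of a disc.

In the remaining steps we assume that $a\ne0$ and derive a contradiction. After a rotation, $a=-\alpha^2$ with $\alpha>0$.

\medskip
\noindent{\it Step 3: the large-scale picture.} Let $\vp^R(x):=\vp(Rx)/R$. By~\eqref{beurling}, $G(R\,\cdot)\to-\alpha^2$ in $L^2_{loc}$ as $R\to+\infty$. Now $2(\partial_1\vp)^2=|G|+\re G$ and $\Delta(\vp^2)=2|G|$. So any locally uniform limit of $\vp^R$ depends only on $x_2$, and its square has Laplacian $2\alpha^2$. This limit is nonnegative and vanishes at the origin. Therefore
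\begin{equation}\label{blow}
\vp^R(x)\to\alpha|x_2|\quad\text{locally uniformly.}
\end{equation}
In particular, for large $R$, the set $K/R$ avoids any given compact subset of $\{x_2\neq0\}$. It meets any given disc centered on $\{x_2=0\}$, because $|x_2|$ is not harmonic there.

Let $u^R(t,x):=u(R^2t,Rx)$ and let $\Gamma_t$ be the heat kernel of $\R^2$. For $\delta>0$ one has $1\le\vp^R/\delta+\one_{\{\vp^R<\delta\}}$, so by comparison
$$u^R(t,\cdot)\le\frac{\vp^R}\delta+\Gamma_t*\one_{\{\vp^R<\delta\}}.$$
Any limit of $u^R$ in $\{x_2\ne0\}$ is thus bounded by $\alpha|x_2|/\delta+C\delta/\sqrt t$ for every $\delta>0$, and it vanishes on $\{x_2=0\}$ for $t>0$. It is caloric with initial value $1$. Hence $u^R\to\erf(|x_2|/2\sqrt t)$ locally smoothly in $(0,+\infty)\times\{x_2\neq0\}$.

Set $R_n:=\sqrt{t_n}$ and $h_n:=-\partial_tu(t_n,\cdot)\ge0$, extended continuously by $0$ in $K$. We have obtained
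\begin{equation}\label{hlim}
R_n^2\,h_n(R_nx)\to\frac{|x_2|}{2\sqrt\pi}\,e^{-x_2^2/4}\quad\text{for }x_2\neq0.
\end{equation}
Moreover, by~\eqref{dt}, $h_n\le CR_n^{-2}$ and $|\Delta h_n|\le CR_n^{-4}$ in $\Om$.

\medskip
\noindent{\it Step 4: a second harmonic function.} Let
$$c_n:=\max_{x\in\R^2}\frac{h_n(x)}{(1+|x|)^{3/2}}.$$
Let $\xi_n$ be a maximum point and $\rho_n:=1+|\xi_n|$. Using~\eqref{hlim} at the points $(0,s)$ with $s>0$ arbitrarily small, we find that $R_n^{7/2}c_n\to+\infty$. Since $c_n\rho_n^{3/2}\le CR_n^{-2}$, this gives $\rho_n=o(R_n)$. The functions $\Psi_n(x):=h_n(\rho_nx)/(c_n\rho_n^{3/2})$ satisfy
$$0\le\Psi_n(x)\le(\rho_n^{-1}+|x|)^{3/2},\qquad\Psi_n(\xi_n/\rho_n)=1,$$
and
$$|\Delta\Psi_n|\le\e_n:=\frac{C\rho_n^{1/2}}{c_nR_n^4}\to0\quad\text{in }\Om/\rho_n.$$
Being nonnegative and zero on $K/\rho_n$, they also satisfy $\Delta\Psi_n\ge-\e_n$ in $\R^2$.

Suppose that $\rho_n\to+\infty$ along a subsequence. By Step~3, a further subsequence of $\Psi_n$ converges in $\{x_2\neq0\}$ to a harmonic function lying between $0$ and $|x|^{3/2}$. This function is zero, by Hopf's lemma at the origin in each half-plane. So $\Psi_n\to0$ in $L^1_{loc}(\R^2)$, and then locally uniformly by the mean value inequality. This contradicts $\Psi_n(\xi_n/\rho_n)=1$.

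The points $\xi_n$ are therefore bounded. Up to a subsequence, $\psi_n:=h_n/c_n$ converges in $C^1_{loc}(\overline\Om)$ to a function $\psi\not\equiv0$, harmonic in $\Om$ and zero on $\partial\Om$. We extend $\psi$ by $0$ in $K$.

\medskip
\noindent{\it Step 5: the second overdetermined condition.} Since $t_n\in\T$, the function $b_n\vp-u(t_n,\cdot)$ has zero gradient on $\partial\Om$. So
$$P_n:=\frac4{c_n}\,\partial_z\big(b_n\vp-u(t_n,\cdot)\big),$$
extended by $0$ in $K$, is bounded and continuous in $\mathbb C$. It satisfies $\partial_{\bar z}P_n=\psi_n$ and vanishes near the origin. The Cauchy--Pompeiu formula for $z^{-3}P_n$ reads
$$P_n(z)=\frac{z^3}\pi\int_\Om\frac{\psi_n(\zeta)}{\zeta^3(z-\zeta)}\,d\zeta_1d\zeta_2.$$
As $0\le\psi_n(\zeta)\le(1+|\zeta|)^{3/2}$, we can pass to the limit by dominated convergence. We obtain a function $P$ with $\partial_{\bar z}P=\psi$ in $\mathbb C$ and $P=0$ on $K$. It is of class $C^1$, because $\psi$ is locally Lipschitz. Thus $Q:=\partial_zP$ is continuous, and
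\begin{equation}\label{Q}
\partial_{\bar z}Q=\partial_z\psi\ \text{ in }\Om,\qquad Q=0\ \text{ on }K.
\end{equation}

\medskip
\noindent{\it Step 6: $K$ is convex.} By~\eqref{dbar}, there is a Lipschitz function $Z:\mathbb C\to\mathbb C$ with
$$\partial_{\bar z}Z=\one_\Om,\qquad\partial_zZ=G.$$
It is locally constant on $K$. Up to a constant, $\bar z-Z$ is the Schwarz function of each boundary curve; this link between~\eqref{stat} and the Schwarz function is used in~\cite{KLT}. We now show that~\eqref{Q} forces all these constants to agree.

The function $S:=Z\,\partial_z\psi-Q$ is holomorphic in $\Om$ and continuous in $\overline\Om$. For any $y\in\partial\Om$, the holomorphic function $S-Z(y)\,\partial_z\psi$ vanishes on a boundary arc around~$y$, hence in all of $\Om$. Since $\partial_z\psi\not\equiv0$, the value $Z(y)$ does not depend on $y$. So $Z$ is constant on $K$.

For any complex number $e$ of modulus $1$, the derivative of $\re(eZ)$ in the direction $e$ is
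$$\one_\Om+\re(e^2G)\ge(1-|G|)\,\one_\Om.$$
So $\re(eZ)$ is nondecreasing along the lines of direction $e$, and strictly increasing along their parts contained in $\Om$. It follows that a segment whose endpoints lie in $K$ cannot meet $\Om$. That is, $K$ is convex.

By Step~3, $K$ contains points of the form $R(\pm\mathrm e_1+o(1))$ as $R\to+\infty$. Being closed and convex, it is invariant under horizontal translations. Since $r(K)<+\infty$, it is a closed strip. Then $\Om$ is disconnected, a contradiction. This completes the proof of Theorem~\ref{th2}.\hfill$\Box$

\end{document}
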